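\documentclass[10pt,aps,pre,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Persistent trapping and almost ballistic transport in coupled standard maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of $N$ coupled standard maps have suggested that the exponent~$\gamma$ of the recurrence time statistics grows with~$N$, or else that it has a universal value near~$1.3$. We prove that $\gamma\le 1+CN^{-c}$, with absolute constants $C,c>0$, on open sets of kick strengths and pair couplings for every large~$N$. The bound tends to the smallest value that conservation of volume allows. On these sets the variance of a momentum grows at least as $t^{2-CN^{-c}}$ and correlations are not summable. The coupling can be arbitrarily weak, and no statistical assumption is made. The trapping occurs near a degenerate invariant torus, where a slow chaotic subsystem drives the random walk of a resonant oscillator.
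\end{abstract}

\maketitle

\section{Introduction}

Statistical descriptions of large Hamiltonian systems usually assume that (i) one chaotic component fills nearly all of phase space and (ii) correlations in it decay quickly. Typical area-preserving maps have neither property. Their chaotic orbits stick to regular islands, and the probability that a recurrence lasts longer than~$\tau$ is observed to decay as $\tau^{-\gamma}$ with $\gamma\approx1.5$~\cite{chirikov,cristadoro}. Below $\gamma=2$, trapping near accelerator modes makes transport superdiffusive.

The dependence of~$\gamma$ on the number~$N$ of coupled maps is disputed. Altmann and Kantz~\cite{ak}, extending ref.~\cite{ding}, measured a roughly linear growth up to $N=15$. They inferred that (ii) and normal diffusion are restored for large~$N$. Shepelyansky~\cite{shep} found $\gamma\approx1.3$ and conjectured that this average value is independent of~$N$. Lange, B\"acker and Ketzmerick~\cite{lange} found $\gamma\approx1.6$ for $N=2$, and proposed a random walk along resonance channels as one possible mechanism. All these exponents are numerical. A proof faces a particular difficulty: perturbation theory shows that many orbits are trapped for a long time, but not that they ever leave.

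Here we overcome this difficulty on open sets of parameters of the general model of ref.~\cite{ak}. We obtain a bound on~$\gamma$ that {\em decreases} to~$1$ as $N$ grows. We first construct a degenerate invariant torus which survives small changes of the parameters. We then follow the nearby orbits through three regimes until they escape, and deduce the consequences for diffusion.

\section{Coupled standard maps}\label{sec.model}

One iteration of the model~\cite{ak} consists of the successive substitutions
\begin{equation}\label{eq.map}
p_i\to p_i+K_i\sin2\pi q_i,\qquad q_i\to q_i+p_i,\qquad
p_i\to p_i+\sum_{j=1}^N\xi_{ij}\sin2\pi(q_i-q_j),
\end{equation}
all modulo~$1$, with real parameters $K_i$ and $\xi_{ij}=\xi_{ji}$. At $K_1=1$ the first map acquires accelerator modes at $q_1=1/4$ and~$3/4$. We put $u=1/4-q_1\in[-1/2,1/2)$ and take the recurrence region
\[
A=\{1/12<|u|<5/12\},
\]
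which stays away from both. Let $f(t)$ be the volume of the set of points that remain in the strip $|u|<1/100$ at times $0,\dots,t$ {\em and enter $A$ later}. Permanently trapped orbits do not count, and neither do orbits that merely graze the boundary of~$A$.

\medskip
\noindent{\bf Theorem.} {\em There are absolute constants $m_0\ge6$ and $C_0$ with the following property. Let $m\ge m_0$ be an integer and $N\ge m^{C_0}$. Every neighborhood of $K=(1,0,\dots,0)$, $\xi=0$ contains a nonempty open set of parameters for each of which}
\begin{equation}\label{eq.main}
f(t)\ge {\rm const}\cdot t^{-\alpha}\quad\text{\em for all }t\ge1,\qquad \alpha=\frac3{m-2},
\end{equation}
{\em with a positive constant.}
\medskip

The largest admissible~$m$ gives $\alpha=O(N^{-1/C_0})$. The proof occupies the next two sections.

We call the angles $\theta_i=2\pi q_i$ spins and add a fixed spin $\theta_0=0$. Then~(\ref{eq.map}) describes unit masses kicked by a potential, which may be any real combination of the functions $\cos(\theta_i-\theta_j)$, $0\le i<j\le N$. In particular it may contain any term $|\sum_ja_je^{i\theta_j}|^2$ with real~$a_j$. We regard the map as the period map of a smooth time-periodic Hamiltonian.

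\section{A degenerate torus in the model}\label{sec.torus}

Write $\zeta=(w,z)\in\mathbb C^2\times\mathbb C$, with conjugate real and imaginary parts. The Hamiltonian
\[
G={\rm Im}\,z^m/m
\]
generates $\dot w=0$, $\dot z=\bar z^{\,m-1}$. We call a function {\em symmetric} if it is invariant under $z\to e^{2\pi i/m}z$. Let $\mathcal P$ be the space of real symmetric polynomials in $\zeta,\bar\zeta$ of degree at most~$m$, without constant term. We look for a torus whose transverse Hamiltonian is $G+c$, where the conserved actions can set $c$ to any small element of~$\mathcal P$. Actions are used as unfolding parameters in the same way in the bifurcation theory of tori~\cite{hanssmann}.

There is one small parameter~$\epsilon$. Each further scale is a power of~$\epsilon$, with an exponent that is large compared with the previous ones. Estimates include derivatives in the scaled variables and in the parameters. We use classical averaging to all orders~\cite{akn}. Suppose that some angles rotate faster than all other scaled variables change, by a power of~$\epsilon$. Suppose also that there is only one such angle, or that their scaled frequency vector stays within a power of~$\epsilon$ of a fixed Diophantine vector. Then a canonical transformation removes these angles up to $O(\epsilon^\infty)$, and their actions become parameters. Indeed, each Lie step gains a power of~$\epsilon$, while harmonics beyond a small negative power of~$\epsilon$ are already $O(\epsilon^\infty)$.

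The system is built in four stages.

{\bf (S1) Three oscillators and a clock.} For the moment, allow an arbitrary trigonometric potential on four spins $\vartheta_1,\dots,\vartheta_4$ with momenta~$P_j$, in continuous time. Put $x_j=-\cos\vartheta_j$ for $j\le3$, let $\nu=(3m,9m^2,1/m)$ and $v\approx1$, and take
\begin{equation}\label{eq.U}
U=\frac{v^2}2\sum_{j\le3}\nu_j^2x_j^2+\epsilon^3V(x/\epsilon,\vartheta_4).
\end{equation}
Introduce
\[
\zeta_j=\frac{e^{i\nu_j\vartheta_4}}{\epsilon}\Big[\sqrt{v\nu_j}\,\Big(\vartheta_j-\frac\pi2\Big)+\frac{iP_j}{\sqrt{v\nu_j}}\Big],\qquad
P_4=v+\epsilon^2\Big(y_4-\frac12\sum_j\nu_j|\zeta_j|^2\Big).
\]
Up to the factor $\epsilon^2$, these coordinates are canonical on the $m$-fold cover $\vartheta_4\in\mathbb R/2\pi m\mathbb Z$. The Hamiltonian becomes $vy_4+\epsilon V+O(\epsilon^2)$. The deck transformation rotates $z=\zeta_3$ by $2\pi/m$. All transformations below commute with it, so averages over $\vartheta_4$ are symmetric, whatever the perturbation.

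A monomial $\zeta^j\bar\zeta^k$, with multi-indices $j,k$, is symmetric exactly when $l=(j-k)\cdot\nu$ is an integer. If its degree is at most~$m$, it is then a nonzero multiple of the leading-order average of $(x/\epsilon)^{j+k}e^{il\vartheta_4}$. No other monomial survives this average, since $\nu$ satisfies no nontrivial integer relation with entries bounded by~$2m$. We can therefore choose~$V$, depending affinely on $c\in\mathcal P$, so that averaging gives
\begin{equation}\label{eq.S1}
vy_4+\epsilon\,[G+c+O(\epsilon)].
\end{equation}
The trigonometric polynomial $U$ has degree $O(m^3)$ and coefficients $O(\epsilon^{3-m})$.

{\bf (S2) Linkages.} We now produce $U$ from pair interactions, in the spirit of the universality of planar linkages~\cite{kapovich,hunt}. A {\em link} is a pair of new spins $\theta^\pm$ with the stiff potential
\[
\Lambda^2s_l\,|e^{i\theta^+}+e^{i\theta^-}-Z|^2 .
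\]
Here $Z$ is a real combination of the $e^{i\theta}$ of earlier spins, $\Lambda$ is a large negative power of~$\epsilon$, and each link has its own parameter $s_l>0$. On the constraint we use the branch $\theta^\pm=\arg Z\pm\arccos(|Z|/2)$, so that
\[
\cos\theta^+=F(Z):=\tfrac12{\rm Re}\,Z-D(|Z|^2)\,{\rm Im}\,Z,\qquad D(x)=\sqrt{1/x-1/4}.
\]
Fix $r\in(0,2)$. The first five links have $Z=re^{i\vartheta_j}$, $0\le j\le4$, with $\vartheta_0=0$. They provide rotated copies of these spins, so later links may have complex coefficients. The later links have
\[
Z=r+\sum_{j=0}^4a_je^{i\vartheta_j},\qquad a_j\in\mathbb C,\quad a_j=O(\epsilon^{2m}).
\]

For $j\ne k$, the derivative $\partial_Z^j\partial_{\bar Z}^kF(r)$ does not vanish identically in~$r$. This is immediate for $j+k=1$. Otherwise its most singular term as $r\to2$ is a nonzero multiple of $(j-k)D^{(j+k-1)}(r^2)$. We take $r$ near a point where none of these derivatives vanishes. Every harmonic of $(\vartheta_1,\dots,\vartheta_4)$ is then a multiple of a derivative of $F(Z)$ with respect to $a,\bar a$ at $a=0$. If its indices sum to zero, we include one derivative in~$a_0$.

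Replace these derivatives by finite differences of step $\epsilon^{2m}$. This writes $3U$, up to $O(\epsilon^4)$, as a combination of the on-site potentials $\cos\theta^+$ of the later links. The coefficients are bounded by a power of $1/\epsilon$. The number of links is polynomial in~$m$ and independent of~$\epsilon$. The metric on the constraint is $3\sum_j d\vartheta_j^2+O(\epsilon^{4m})$, so the constrained motion is that of (S1), within the error allowed there.

Scale the coordinates normal to the constraint by $\Lambda^{-3/2}$ and their momenta by $\Lambda^{-1/2}$. The Hamiltonian is the constrained one plus $\Lambda^{-1}[\Omega\cdot\mathcal J+O(\epsilon^{2m})]$, where $\Lambda^{-2}\mathcal J$ are the normal actions. We take $\mathcal J\approx(1,\dots,1)$. Each link contributes to $\Omega$ the two frequencies
\begin{equation}\label{eq.Omega}
\sqrt{s_l(4-r^2)},\qquad r\sqrt{s_l},
\end{equation}
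with an extra factor $\sqrt3$ in the second for the four links that copy a moving spin. Almost every $(r,s_l)$ makes $\Omega$ Diophantine, by the measure estimate given below. We stay within $\epsilon$ of such a point and average over the normal angles.

{\bf (S3) Rotors.} Multiply the whole potential by a high power~$b$ of~$\epsilon$, and scale the momenta by $\sqrt b$. The motion is now slow enough to be compared with the map. For each pair $i<j$ of the spins used so far, including $\theta_0$, add two rotors with velocities $I,I'\in(0,\pi)$. Each rotor~$\theta$ has the coupling
\[
\sqrt b\,\Gamma\,[\cos(\theta-\theta_i)+\cos(\theta-\theta_j)],
\]
where $\Gamma$ is a large negative power of~$\epsilon$, chosen before~$b$. All remaining maps except the first are free rotors. We keep the vector of all rotor velocities within $\epsilon$ of a point that is Diophantine jointly with~$2\pi$.

Average over the rotors and over time. A force of amplitude $\mathcal F$ and frequency~$I$ on a kicked unit mass yields the second-order potential $g(I)\mathcal F^2$, with $g(I)=1/(16\sin^2(I/2))$. Apart from functions of the velocities alone, the two rotors therefore add
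\begin{equation}\label{eq.rotor}
2b\Gamma^2[g(I)+g(I')]\cos(\theta_i-\theta_j).
\end{equation}
Higher orders, including the effect of discrete time, are $O(b^{3/2}\epsilon^{-C})$ with $C$ independent of~$b$. We cancel the central value of~(\ref{eq.rotor}) with the direct coupling. Since $g'\ne0$ and $\Gamma$ is large, tiny changes of the velocities produce all the required changes of $c,v,r,s_l$. These parameters have thus become functions of the actions of {\em one} map. For given parameters, each pair $(I,I')$ can still move along a level curve of $g(I)+g(I')$. This curve has nonzero curvature because $g''>0$.

{\bf (S4) The accelerator mode.} Couple the first map to $\vartheta_3$ alone, with strength $\xi_*=b^{9/8}$. Put $K_1=1+\mu$ with $\mu=3\sqrt m\,\epsilon\,\xi_*$. Modulo~$1$,
\begin{equation}\label{eq.u}
u_{t+1}-2u_t+u_{t-1}=1-(1+\mu)\cos2\pi u_t+\xi_*\sin(2\pi u_t+\vartheta_3-\pi/2).
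\end{equation}
For $u=O(\sqrt\mu)$ this motion is also slow, and we include it in the averaging of (S3). To leading order,
\begin{equation}\label{eq.mueff}
\ddot u=2\pi^2u^2-\mu_{\rm eff},\qquad
\mu_{\rm eff}=\mu-\xi_*x_3=\mu\Big[1-\tfrac13{\rm Re}\big(ze^{-i\vartheta_4/m}\big)+o(1)\Big].
\end{equation}
For $|\zeta|\le2$ there is a cubic potential well. We choose an annulus near its bottom, where the twist is nonzero. The frequency there, of order $\mu^{1/4}$, is far below those of the rotors and far above those of the links. The force on $\vartheta_3$ is $O(b^{9/8})$, which is negligible in (S1) and (S2).

We average successively over the rotors and time, the first map, the links and the clock. This gives $n=N-3$ angles~$\psi$ with actions~$y$ and, for $|\zeta|\le2$,
\begin{equation}\label{eq.N}
H=\mathcal N(y,\zeta)+O(\epsilon^\infty),\qquad
\mathcal N(y,\zeta)-\mathcal N(y,0)=\epsilon\sqrt b\,[G+c+o(1)].
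\end{equation}
The size of the domain and each derivative of $\mathcal N$ are controlled by powers of~$\epsilon$. From now on $G+c(y)$ denotes the exact Taylor polynomial of degree~$m$ of the bracket. The map $y\mapsto c(y)$ is a submersion. We solve $c(y)=0$ by adjusting the parameter~$c$ of (S1), and keep the other parameters free.

On the resulting family, the frequencies $\omega=\partial_y\mathcal N(y,0)$ fall into four groups. After division by their scales they are, up to $o(1)$:
\begin{itemize}
\item the rotor velocities, which are free or move on the curved lines of (S3);
\item the frequency of the first map, which varies with its action;
\item the frequencies~(\ref{eq.Omega}), whose derivatives $\partial_{s_l}$ and $\partial_{s_l}\partial_r$ are independent;
\item the clock speed~$v$.
\end{itemize}
The groups depend on separate parameters. Hence the scalar product of $\omega$ with any unit vector has a directional derivative, of order one or two, of size at least $\epsilon^C$ throughout a ball of radius $\epsilon^C$. It follows that $|k\cdot\omega-2\pi j|<d$ holds on a fraction at most $\epsilon^{-C}\sqrt d$ of that ball. Only $O(|k|)$ integers~$j$ matter for each $k\in\mathbb Z^n\setminus\{0\}$. Summing, we see that for large~$C_1$ most members of the family satisfy
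\begin{equation}\label{eq.dioph}
|k\cdot\omega-2\pi j|\ge\epsilon^{C_1}|k|^{-2n-4}\qquad\text{for all }k\ne0,\ j\in\mathbb Z.
\end{equation}
By the implicit function theorem, points with $c=0$ and~(\ref{eq.dioph}) still exist if the functions $c$ and $\omega$ are changed in $C^2$ by a sufficiently high power of~$\epsilon$.

\medskip
\noindent{\bf Proposition.} {\em Fix a sufficiently large~$C_2$, and then a small~$\epsilon$. For all $(K,\xi)$ in a neighborhood of the values just constructed, a translation of~$y$ and a smooth canonical transformation give
\begin{equation}\label{eq.flat}
H=\mathcal N_*(y,\zeta)+R(\psi,t,y,\zeta).
\end{equation}
Here $\mathcal N_*$ is symmetric, its coefficient map $c_*(y)$ is a submersion with $c_*(0)=0$, and $R$ vanishes to infinite order at $y=\zeta=0$. In $C^{4m}$, the transformation is within $\epsilon^{C_2}$ of the identity, and both $R$ and $\mathcal N_*-\mathcal N$ are at most $\epsilon^{C_2}$.}
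\medskip

{\em Proof.} We use a KAM iteration with parameters, as in refs.~\cite{moser,bhs}. Replace $y$ by $J+y$ and treat $J$ as a parameter. Give $y$ weight~$2$ and $\zeta$ weight~$1$, and let $\Pi$ be Taylor truncation at weight~$10m$. At step~$k$, let $P_k$ be the part of $\Pi H_k$ with zero mean in $(\psi,t)$, and read $\omega_k(J)$ and $c_k(J)$ from the mean. Put
\[
\Delta_{k+1}=\Delta_k^{21/20},\qquad Q_k=\Delta_k^{-\varrho},
\]
where $\varrho$ is small and $\Delta_0$ is a high power of~$\epsilon$. Let $\mathcal U_k$ be the set where $|c_k|$ plus the distance from $\omega_k$ to the set~(\ref{eq.dioph}) is less than $\Delta_k^{1/10}$. Let $\|\cdot\|_s$ be the $C^s$ norm in which at most two derivatives fall on~$J$, each weighted by $\Delta_k^{1/10}$. We show inductively that $\|P_k\|_2\le\Delta_k$ on~$\mathcal U_k$. By~(\ref{eq.N}), the initial perturbation is smaller than $\Delta_0$ in any prescribed $C^s$ norm, for small $\epsilon$ and an open set of $(K,\xi)$.

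Let $H_k'$ consist of $\omega_k\cdot y$ and the terms of weight at least~$3$. We solve
\[
\partial_t\chi+\Pi\{\chi,H_k'\}=P_k
\]
on the nonzero harmonics of order at most~$Q_k$, with $\chi=\Pi\chi$. The system is triangular in the weight. On $\mathcal U_k$ its divisors obey~(\ref{eq.dioph}) up to a factor~$2$, since $\varrho$ is small. We cut $\chi$ off at a fixed distance in $(y,\zeta)$. We also multiply it by a cutoff in~$J$ supported in $\mathcal U_k$, and equal to one where the defining quantity is below $\Delta_k^{1/10}/2$. Its flow transforms $H_k$ into $H_{k+1}$.

The tame product and composition inequalities give $\|H_{k+1}\|_s\le C_sQ_k^C\|H_k\|_s$. Consequently $\|H_k\|_s\le C_s'Q_k^{C'}$, with $C'$ independent of $s$ and~$\varrho$. The low norms entering these inequalities stay bounded, because their increments are at most $Q_k^C\Delta_k$. Where the cutoff equals one,
\[
\|P_{k+1}\|_2\le C_sQ_k^C\big(\Delta_k^2+\Delta_k^{11/10}+Q_k^{-s}\big).
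\]
The three terms are the quadratic error, the bracket of $\chi$ with the linear and quadratic parts of~$c_k$, and the Fourier tail. We choose $\varrho$ small, then $s$ large, then $\Delta_0$ small, so that the sum is below $\Delta_{k+1}$. The increments of $\omega_k$ and $c_k$ are below $\Delta_k^{1/2}$ in the unweighted $C^2$ norm. Thus the cutoff equals one on $\mathcal U_{k+1}$, which completes the induction.

The limits $\omega_\infty,c_\infty$ are within $2\Delta_0^{1/2}$ of $\omega_0,c_0$ in~$C^2$. Hence some $J$ has $c_\infty(J)=0$ and $\omega_\infty(J)$ satisfying~(\ref{eq.dioph}). This $J$ belongs to every~$\mathcal U_k$. By interpolation the transformations converge in $C^\infty$, and they remove the angles up to weight~$10m$. Birkhoff normalization at the Diophantine frequency removes them at every higher weight. By Borel's lemma it is realized by a generating function that vanishes to order~$5m$. Cutting this function off close to the torus makes it arbitrarily small in $C^{4m+2}$. \hfill$\square$

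\section{Trapping and escape}\label{sec.trapping}

We now fix a map given by the Proposition and measure time in units of $1/(\epsilon\sqrt b)$. The only quantity that will tend to zero is the distance~$\delta$ from the torus.

There is a polynomial Hamiltonian $h(w)$ on $\mathbb R^4$ with a compact component $\Sigma$ of an energy level $h=E$ on which the flow is Anosov. This is a known consequence of Givental's Lagrangian embedding in $\mathbb R^4$ of the closed nonorientable surface of Euler characteristic~$-4$~\cite{givental}. A neighborhood of that surface is symplectomorphic to a neighborhood of the zero section of its cotangent bundle. It therefore carries a hyperbolic geodesic flow, and polynomial approximation preserves the Anosov property. We denote the vector field on $\Sigma$ by~$X$. It preserves volume and is ergodic.

Choose two periodic orbits $O,O'$ and a polynomial $\lambda(w)$ with $\oint_O\lambda\,dt=0\ne\oint_{O'}\lambda\,dt$. Let $m_0$ exceed $\deg h$ and $\deg\lambda+2$, normalize $h(0)=0$, and put
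\begin{equation}\label{eq.Hstar}
H_*=h(w)-\frac{\eta}{2m}\lambda(w)|z|^2+\kappa G .
\end{equation}
We first fix a small~$\eta$. The large constant $\kappa$ is chosen below, and $\delta$ is chosen last.

Since $c_*$ is a submersion, there is a smooth curve $y(\delta)=O(\delta)$ with
\[
G+c_*(y(\delta))=\kappa^{-1}\delta^mH_*(\zeta/\delta).
\]
Put $y=y(\delta)+\delta^{m+1}Y$, and rescale $\zeta$ by~$\delta$ and time by $\kappa\delta^{2-m}$. The transverse Hamiltonian becomes a symmetric function $H_*+O(\delta)$, smooth in $(\delta,Y)$, plus $O(\delta^\infty)$. We write the value of the symmetric part as $E+\delta e$. Then $e$ and $Y$ change by $O(\delta^\infty)$ during any time that is polynomial in $1/\delta$.

Let $x$ now denote the projection of $w$ onto~$\Sigma$, and put
\[
a=\kappa|z|^{m-2},\qquad s=\frac{\ln a}{m-2},\qquad\phi=m\arg z,\qquad a_1=\sqrt\eta,\qquad M=(m+1)n+7.
\]
Up to order $2m-1$, a symmetric function depends on $z$ only through $|z|^2$ and, linearly, $z^m$ and $\bar z^m$. For $a\le3a_1$ and $|z|\ge\delta^{M+5}$ the equations of motion are therefore
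\begin{equation}\label{eq.slow}
\dot x=X'+O(a),\qquad\dot\phi=\eta\lambda'+O(a),\qquad\dot s=a\,{\rm Re}(Be^{i\phi})+O(a^2).
\end{equation}
Here $X',\lambda',B$ are smooth in $(x,\delta,|z|^2,e,Y)$ and equal $X,\lambda,1$ at $\delta=z=0$. In the limit $\delta\to0$, followed by $\kappa\to\infty$, they become
\begin{equation}\label{eq.limit}
\dot x=X,\qquad\dot{\mathcal Z}=i\eta\lambda\,\mathcal Z+ma|\mathcal Z|,\qquad\text{where }\mathcal Z=e^{ms+i\phi}.
\end{equation}

We follow the initial conditions
\begin{equation}\label{eq.initial}
\mathcal B_\delta=\{x\in\Sigma,\ |z|\le\delta^M,\ |e|\le1,\ |Y|\le1,\ \psi\in\mathbb T^n\}.
\end{equation}
In the original variables their volume is of order $\delta^{(m+1)n+7}\delta^{2M}=\delta^{3M}$. Since $|\dot s|\le2a$, they need at least ${\rm const}\cdot\delta^{-M(m-2)}$ iterations to reach $|z|=2\delta^M$. During this time $u=O(\sqrt\mu)$. Equation~(\ref{eq.main}) thus follows if at least half of $\mathcal B_\delta$ eventually enters~$A$, for every small~$\delta$. The escape passes through three regimes.

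{\bf (R1) Random walk.} We show that all but a fraction $o(1)$ of $\mathcal B_\delta$ reaches $a=a_1$. We use Dolgopyat's method of standard pairs~\cite{dl,dsl}.

For $a\le3a_1$, use the coordinates $x$, $\kappa^{1/(m-2)}z$, $e$, $Y$ and $\delta^m\psi$. The vector field is $C^1$ close to $X\oplus0$ and bounded in each $C^k$. These bounds are uniform in $\kappa\ge1$ once $\delta$ is small.

A {\em pair} $\ell$ is a curve with a probability density, subject to the following conditions. Its projection to $\Sigma$ is tangent to a narrow unstable cone and has length $l\in[l_0,2l_0]$. As functions of the projected arclength~$\sigma$, all coordinates have bounded derivatives up to order $k+2$. The density is $[\sigma(l-\sigma)]^{k+1}$ times a function whose logarithm is bounded in~$C^k$. The integer $k$ is fixed in Lemma~1.

Expansion along the curve contracts the highest-order term in each of these derivative bounds. With suitable constants, the image of a pair after a fixed time step is therefore a convex combination of pairs. One cuts it with a partition of unity whose members vanish to order $k+1$ at the new ends. This defines a Markov chain $\ell_0,\ell_1,\dots$ which represents the evolved measure exactly. We stop the chain when its curve lies in $a>a_1$. Up to a bounded density, the volume on $\mathcal B_\delta$ is a mixture of pairs along which only $x$ varies.

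On pairs of the chain that meet $|z|\ge\delta^{M+4}$, the derivatives of $\phi$ and $s$ are also bounded, and
\begin{equation}\label{eq.cone}
d\phi/d\sigma=O(a_1),\qquad ds/d\sigma=O(a).
\end{equation}
These bounds propagate by~(\ref{eq.slow}), since the gradients of $\dot\phi$ and $\dot s$ are $O(a_1)$ and $O(a)$. An orbit coming from $|z|=\delta^{M+5}$ needs more than $1/\delta$ steps to reach $\delta^{M+4}$. This damps exponentially the derivatives of size $\delta^{-C}$ with which it may have started. By~(\ref{eq.cone}), we may speak of the values of $a$ and $|z|$ on such a pair.

\medskip
\noindent{\bf Lemma 1.} {\em On these pairs there is a function $\Phi(\ell)=s+O(a)$ whose expected change in one step is $O(a^2)$. For small~$\delta$ the constants do not depend on~$\kappa$.}
\medskip

{\em Proof.} Let $\mathcal D_j$ be the set of distributions in $H^{-j}(\Sigma)$ whose wavefront set lies in the annihilator of the weak stable bundle. We use the following property of smooth Anosov flows~\cite{dz,dyatlov}. The resolvent
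\[
\mathcal R(\varsigma)=\int_0^\infty e^{-\varsigma t}e^{t(X+i\eta\lambda)}\,dt
\]
continues meromorphically to $\mathbb C$. At any point that is not a pole, it maps $\mathcal D_j$ into itself for all large~$j$.

Zero is not a pole. Indeed, $\varsigma\mathcal R(\varsigma)$ is bounded on $L^\infty$ for $\varsigma>0$. A pole would thus be simple, and would give a bounded nonzero solution of $(X+i\eta\lambda)\chi=0$. By ergodicity $|\chi|$ would be constant, and by Liv\v sic's regularity theorem~\cite{livsic} $\chi$ would be continuous. This contradicts $0<|\eta\oint_{O'}\lambda\,dt|<2\pi$.

We can therefore solve
\[
(X'+i\eta\lambda')\chi=-B
\]
order by order in $\delta$ and $|z|^2$. We stop at order $(M+4)m$ in $\delta$ and at order $m$ in $|z|^2$, so that the error is $O(a)$. Each order costs one derivative. All coefficients and their first derivatives thus lie in one~$\mathcal D_j$, with $j$ independent of~$\kappa$.

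A distribution in $\mathcal D_j$ has bounded integrals over pairs if $k$ is large compared with~$j$. To see this, split it locally into a smooth function and a part with Fourier support in a narrow cone around the annihilator. Covectors in that cone do not vanish on unstable curves, so we can integrate by parts $k$ times.

Define $\Phi(\ell)$ as the integral over $\ell$ of $S=s+a\,{\rm Re}(e^{i\phi}\chi)$. By~(\ref{eq.slow}), the terms of order $a$ in $\dot S$ cancel. What remains is $a^2$ times a finite sum of distributions in $\mathcal D_j$ with bounded smooth coefficients. Integration over one step proves the estimates. Terms containing $\delta$ are negligible as $\delta\to0$, and the others are bounded uniformly in~$\kappa$. \hfill$\square$

\medskip
\noindent{\bf Lemma 2.} {\em (a) There are $T$ and $p>0$ such that, from any pair with sufficiently small~$a$ and $|z|\ge\delta^{M+3}$, there is a number of steps, at most~$T$, after which $\Phi$ has changed by at least $a$ with probability at least~$p$.

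(b) For each $a_0>0$ there are $T'$ and $p'>0$ such that, from any pair with $a>a_0$, the chain stops within $T'$ steps with probability at least~$p'$.

Both statements hold for all large~$\kappa$ and then all small~$\delta$.}
\medskip

{\em Proof.} We steer between two periodic orbits, an idea also used in ref.~\cite{gt}. Consider first the limit~(\ref{eq.limit}). Every unstable curve has an interior point whose orbit enters the local stable manifold $W$ of~$O$. From then on $\eta\int\lambda\,dt$ remains $O(\eta)$.

We can also make a detour. By shadowing, there are transverse homoclinic orbits of $O$ that make any prescribed number of turns near $O'$ and spend a bounded time away from both orbits. One of them has $\eta\int\lambda\,dt=\pm\pi/2+O(\eta)$. At late times our curve contains arcs arbitrarily close to local unstable arcs of~$O$. So it contains a point that follows this homoclinic orbit and returns to $W$, in a time bounded in terms of~$\eta$. If $a$ is small enough, (\ref{eq.cone}) shows that its phase differs from that of the first point by $\pm\pi/2+O(a_1)$.

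For (a), let $a\to0$, so that $\dot\phi=\eta\lambda$ and $\dot s/a=\cos\phi$. With or without the detour, we arrive on $W$ with $|\cos\phi|\ge1/2$. Then $|\int\cos\phi\,dt|$ grows without bound. Eventually the change of $s$ exceeds $a$ plus the $O(a)$ corrections in Lemma~1.

For (b), note that on $W$ the quantity $\mathcal Z\exp(-i\eta\int\lambda\,dt)$ moves with speed $ma|\mathcal Z|$, in a direction within $O(\eta)$ of the positive real axis. If $a$ never reaches $2a_1$, this quantity converges, and its limit must be zero. In that case $a\to0$ and $\phi=\pi+O(\eta)$ throughout. A late detour then gives an orbit on $W$ whose phase is near $\pm\pi/2$, and this orbit must reach $2a_1$.

The curves, projected to the variables used in each case, form a precompact family in~$C^1$. The argument also applies to their limits. Each successful itinerary is followed by an interval of nearby points, on all nearby curves and for all nearby vector fields. The densities are bounded below away from the ends. A finite covering therefore gives uniform times and probabilities. \hfill$\square$
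\medskip

We now combine the lemmas. Over a block of steps given by Lemma~2(a), the change of $\Phi$ is $O(a)$, its mean is $O(a^2)$, and its mean square is at least $pa^2$. For a large constant~$\beta$, and then for $a\le a_0$ with $a_0$ small,
\begin{equation}\label{eq.growth}
\big\langle e^{\beta\Delta\Phi}\big\rangle\ge1-C\beta a^2+\tfrac14\beta^2pa^2\ge1+a^2.
\end{equation}
Fix this $a_0$, and then fix $\kappa$ large enough for Lemma~2 and for (R2) below.

Let $\mathcal V_0$ be the value of $e^{\beta s}$ at $|z|=\delta^{M+2}$. Put $\mathcal V=\max(e^{\beta\Phi},\mathcal V_0)$, with $\mathcal V=\mathcal V_0$ when $|z|<\delta^{M+3}$. This function is bounded. Run the chain in the blocks of Lemma~2, using single steps when $|z|<\delta^{M+3}$. The expected number of blocks that start with $a>a_0$ is at most $1/p'$. In every other block the expectation of $\mathcal V$ does not decrease. If such a block starts with $|z|\ge\delta^{M+1}/2$, then by~(\ref{eq.growth}) the expectation increases by at least a fixed power of~$\delta$. The expected number of steps spent in $|z|\ge\delta^{M+1}$ before stopping is hence at most $\delta^{-C_3}$, for some constant~$C_3$.

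The remaining region is controlled by conservation of volume. Up to step $t_*=\delta^{-C_3-1}$, orbits that have not been stopped satisfy $|e|,|Y|\le2$. At any given step, those with $|z|<\delta^{M+1}$ therefore make up a fraction $O(\delta^2)$ of~$\mathcal B_\delta$. Averaging over the first $t_*$ steps shows that the probability of not having stopped by step $t_*$ is $O(\delta)$. This proves (R1).

{\bf (R2) Runaway.} When an orbit first reaches $a_1$ it has $\dot s\ge0$, so $\cos\phi\ge-o(1)$. Consider the flow of $H_*$ from such a point. It obeys the second equation in~(\ref{eq.limit}) with $\lambda=\lambda(w)$. As long as $w$ is near $\Sigma$ and $a\ge a_1/4$, the velocity of $\mathcal Z$ is within an angle $O(\sqrt\eta)$ of the positive real axis. Thus $|\mathcal Z|$ never halves, and it grows without bound, with $|\phi|<1/2$ eventually. Meanwhile $h(w)$ changes by at most
\[
C\int|z|^2dt=O(\kappa^{-2/(m-2)}),
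\]
where the integral converges because $m>4$. For large $\kappa$, $w$ does remain near~$\Sigma$.

For any fixed large $L$ and small~$\delta$, the true orbit follows this one until $|z|=L$. We now undo the scaling by~$\delta$. The orbit has $|z|=L\delta$ and lies in the cone
\begin{equation}\label{eq.out}
|w|\le|z|,\qquad|\phi|\le1 .
\end{equation}
In this cone, for $L\delta\le|z|\le1$, the velocity $\dot\zeta$ differs from $(0,\bar z^{\,m-1})$ by less than $|z|^{m-1}/10$, for three reasons:
\begin{itemize}
\item The initial value of $c_*(y)$ contributes $O(\delta|z|^{m-2})$, which is small enough for large~$L$.
\item The terms of degree above $m$ contribute a small multiple of $|z|^m$, by~(\ref{eq.N}).
\item The flat term $R$ contributes $O(\epsilon^{C_2-C}|z|^{2m})$ to $\dot\zeta$ and~$\dot y$. The resulting drift of $c_*(y)$ is $O(\epsilon^{C_2-C}|z|^{m+2})$.
\end{itemize}
It follows that $d|z|/dt\ge0.4|z|^{m-1}$, which also justifies the drift estimate by continuation. The velocity points inward on the boundary of~(\ref{eq.out}). The orbit therefore reaches $|z|=1$ inside the cone.

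{\bf (R3) Loss of the island.} From here on we do not average over the first map. Whatever it does, its force on the other spins is $O(b^{9/8})$, and (S1)--(S3) are valid for $|\zeta|\le10$. Hence $\zeta$ follows the flow of $G$ up to $o(1)$ until $|z|=5$. While $|z|$ grows from $4.5$ to~$5$, the clock makes of order $1/\epsilon$ turns. By~(\ref{eq.mueff}), there is an interval of order $b^{-1/2}$ iterations during which $\mu_{\rm eff}\le-\mu/4$.

Suppose that $|u|\le1/12$ during $\mathcal T$ consecutive iterations of this interval. Since $\xi_*^2\ll\mu$, Eq.~(\ref{eq.u}) gives
\[
u_{t+1}-2u_t+u_{t-1}\ge u_t^2+\mu/5,
\]
and this persists for nearby parameters. Multiply by $g_t=[t(\mathcal T-t)/\mathcal T^2]^4$ and sum by parts. Writing $g_t''$ for the second difference, we have
\[
u_tg_t''-g_tu_t^2\le(g_t'')^2/(4g_t)=O(\mathcal T^{-4}),
\]
and the boundary terms are of the same order. Thus $\mu\mathcal T=O(\mathcal T^{-3})$, that is, $\mathcal T=O(\mu^{-1/4})\ll b^{-1/2}$.

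The orbit must therefore leave the strip $|u|\le1/12$, during this interval or earlier. Inside the strip, the right side of~(\ref{eq.u}) is smaller than $0.14$ in modulus. The first point outside has $|u|\le3/12+0.14<5/12$, so it lies in~$A$. This completes the proof of the Theorem.

\section{Anomalous diffusion}

Let $\rho(\tau)$ be the fraction of $A$ whose return time exceeds~$\tau$. By conservation of volume, the points that first enter $A$ at time $\tau+1$ have volume $|A|\rho(\tau)$. Hence
\begin{equation}\label{eq.kac}
1\ge|A|\sum_{\tau\ge t}\rho(\tau)\ge f(t)\ge{\rm const}\cdot t^{-\alpha}.
\end{equation}
So $\rho(\tau)=O(\tau^{-\gamma})$ is impossible for any $\gamma>1+\alpha$. If an asymptotic exponent exists, it satisfies
\begin{equation}
1\le\gamma\le1+\frac3{m-2}.
\end{equation}

For transport we average over the set of points whose orbits visit~$A$. Up to a null set it is invariant, and its orbits return to $A$ infinitely often. It excludes the orbits that stay on the two accelerator modes forever. The symmetry $(q,p)\to(-q,-p)$ makes the mean drift zero. In the strip $|u|<1/100$, the unfolded momentum $p_1$ grows by more than $1/2$ per iteration. Therefore
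\begin{equation}\label{eq.diff}
\langle\Delta p_1^2(t)\rangle\ge\tfrac14t^2f(t)\ge{\rm const}\cdot t^{2-\alpha}.
\end{equation}
This bound holds at all times, and only flights of finite duration contribute to it.

Let $\mathcal C(t)$ be the stationary autocorrelation of the increments of~$p_1$. The left side of~(\ref{eq.diff}) equals $\sum_{|j|<t}(t-|j|)\,\mathcal C(j)$. Thus $\mathcal C(t)$ is not $o(t^{-\alpha})$ and is not summable. Assumption (ii) fails whether or not (i) holds.

\section{Conclusion}

A large number of coupled standard maps does not guarantee weak stickiness or normal diffusion. For every large $N$ there are open sets of weak couplings on which the recurrence exponent is at most $1+CN^{-c}$ and transport is almost ballistic. Neither the growth of $\gamma$ with $N$ suggested in ref.~\cite{ak}, nor the value $1.3$ of ref.~\cite{shep}, can be an asymptotic law for almost all parameters of~(\ref{eq.map}).

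The open sets we obtain are small. Their couplings are unequal and of both signs, and all kick strengths but one are close to zero. We have not evaluated the threshold for~$N$, and the trapping described here sets in only at very long times. The result therefore does not conflict with the finite-time simulations, and it leaves open the case of equal couplings at $K_i\approx0.52$ simulated in ref.~\cite{ak}.

\end{document}
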